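\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem*{thmA}{Theorem 1 (Part A)}
\newtheorem*{thmB}{Theorem 1 (Part B)}
\newtheorem*{thmG}{Theorem 2}
\newtheorem*{condC}{Condition C}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{When Does Misspecified Learning Converge\\ under Implicit Incentives?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the model of Echenique and Li (2025), a society that misjudges an agent's ability learns about the productivity of effort, and an evaluator adjusts assessment as beliefs change. They show that beliefs converge almost surely to a stable Berk--Nash equilibrium when effective effort is separable in assessment and productivity. We determine what happens without separability. If ability is overestimated, beliefs always converge to an equilibrium. If it is underestimated, we give a necessary and sufficient condition for convergence under every evaluator and prior. The condition holds under their assumptions on primitives, but can fail under their reduced-form assumptions.

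With several groups assessed at a common intensity, convergence was known only with positive probability, and only for a separable technology with small misspecifications. We show that either hypothesis alone gives convergence with probability one, and that without both of them beliefs can fluctuate forever.
\end{abstract}

\section{Introduction}

We study long-run beliefs in the principal--agent model of Echenique and Li (2025), henceforth EL. An evaluator chooses how intensively to assess an agent, and closer assessment draws out more effort. Society is certain of a wrong value of the agent's mean ability. It uses Bayes' rule to learn how productive the agent's effort is, so its error about ability turns into an error about productivity. This second error changes the evaluator's assessment, and with it the data from which society learns.

Two situations show what is at stake. Suppose that a school underrates a student's talent. It credits her results to productive study and assesses her closely. Under close assessment, a smaller error about productivity is enough to explain her results, so the school revises its belief downward and relaxes. There is one equilibrium, but the school might keep overshooting it. Suppose instead that a firm overrates a worker. It blames his results on unproductive effort and assesses him less, after which a larger error is needed to explain them. There can now be several equilibria, and the firm might keep switching among them.

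EL's Theorem 1 describes the equilibria in these two cases and their local stability. Their Theorem 4 turns that description into a prediction: beliefs converge almost surely to a stable equilibrium, and to each with positive probability. It assumes that the contribution of effort to the outcome is \emph{separable},
\begin{equation}\label{sep}
R(h,\beta)=g_1(\beta)g_2(h)+g_3(h),
\end{equation}
where $h$ is assessment and $\beta$ is productivity. This makes the likelihood Gaussian in $g_1(\beta)$. Among the primitives that EL consider, it holds only for power costs of effort. In other cases the posterior need not have a finite-dimensional summary and can have several modes. EL leave almost-sure convergence open there.

Theorem 1 below settles the question. When ability is overestimated, beliefs converge almost surely to an equilibrium. No separability, convexity, or genericity assumption is needed. Unstable equilibria have probability zero, and stable ones have positive probability. When ability is underestimated, beliefs converge under every evaluator and prior if and only if the best-fitting productivities form an interval whenever the data come from two assessment levels. This condition holds for all of EL's primitives. It fails in an example that satisfies every hypothesis of their Theorem 4 except \eqref{sep}.

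The proofs work with the whole posterior. Under overestimation, any appreciable weight on a non-equilibrium belief creates, with probability bounded away from zero, a barrier that beliefs never cross again. Under underestimation, we show that assessment is close to its equilibrium level a positive fraction of the time. The interval condition ensures that the remaining periods cannot undo what is learned in those.

Section~\ref{sec_aa} treats EL's model of affirmative action, in which several groups are assessed at the same intensity. Their Theorem 6 gives convergence with positive probability when \eqref{sep} holds and misspecifications are small. Theorem 2 gives almost-sure convergence under either hypothesis alone. It also shows that the two cannot both be dropped, even under EL's assumptions on primitives.

\section{Model}

\subsection{Setup}

The model is that of EL's Appendix B. An agent with productivity $\beta$ who faces assessment $h$ chooses the effort $a(h,\beta)$ that maximizes $hr(a,\beta)-c(a)$. Effective effort is $R(h,\beta)=r(a(h,\beta),\beta)$. In period $n\ge1$ the evaluator announces $h_n$, and everyone observes
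\[
X_n=\mu^*+R(h_n,\beta^*)+\epsilon_n/\sqrt{h_n}.
\]
The $\epsilon_n$ are independent standard normal variables, and $\F_n$ is the history they generate.

Society is certain that mean ability is $\hat\mu=\mu^*+\Delta$, where $\Delta\neq0$. Its prior about productivity has a continuous, strictly positive density $p_0$ on $B=[\ul\beta,\ol\beta]$, where $0<\ul\beta<\beta^*<\ol\beta$. We write $p_n$ for the posterior after period $n$ and for its density. Given a belief $p$, the evaluator chooses the assessment $H(p)$ that maximizes
\[
\int V(h,\beta)\,dp(\beta)-\kappa(h),\qquad V(h,\beta)=v_{\mathrm E}(a(h,\beta),\beta).
\]
Thus $h_{n+1}=H(p_n)$. Let $h(\beta)=H(\delta_\beta)$. Beliefs \emph{converge to $\beta$} if $p_n\to\delta_\beta$ weakly.

\subsection{Equilibrium}

The error in the predicted outcome and the Kullback--Leibler (KL) divergence are
\[
D(h,\beta)=\Delta+R(h,\beta)-R(h,\beta^*),\qquad K(h,\beta)=\tfrac h2D(h,\beta)^2 .
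\]
For a distribution $\sigma$ of assessments, put $K(\sigma,\beta)=\int K(h,\beta)\,d\sigma(h)$. Let $\tilde\beta(h)$ minimize $K(h,\cdot)$ on $B$, and let $\psi=\tilde\beta\circ h$. An \emph{equilibrium} is a fixed point of $\psi$. These are the Berk--Nash equilibrium beliefs studied by EL.

\section{Results}

\subsection{Preliminaries}

Let $\dist$ be the Wasserstein-1 distance between beliefs, which metrizes weak convergence. Fix a compact interval $\HH\subset(0,1)$ of assessments.

\begin{assumption}\label{a1}
\begin{enumerate}[(i)]
\item $R$ is smooth on $\HH\times B$, has strictly increasing differences, and satisfies $R_\beta>0$.
\item $H$ takes values in $\HH$, is Lipschitz for $\dist$, and is nondecreasing in first-order stochastic dominance. The map $h(\cdot)$ is strictly increasing.
\end{enumerate}
\end{assumption}

This is EL's reduced form (their Assumption 1), with the regularity that a learning analysis needs made explicit. Their Assumptions 3 and 4 on primitives give the following, where strict convexity is understood as a positive second derivative.

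\begin{assumption}\label{a2}
$r(a,\beta)=\beta a$ and $v_{\mathrm E}=\lambda_1r-\lambda_2c$, with $\lambda_1>0$ and $\lambda_2\ge0$. The costs $c$ and $\kappa$ are smooth, with $c'',\kappa''>0$ in the interior, $c'(0)=\kappa'(0)=0$, and $c'(\infty)=\kappa'(1-)=\infty$. Moreover $0\le c'''\le (c'')^2/c'$.
\end{assumption}

\begin{proposition}\label{prim}
Assumption~\ref{a2} implies Assumption~\ref{a1}, with $\HH=[h(\ul\beta),h(\ol\beta)]$. It also implies that $K(h,\beta)$ is strictly convex in $\beta^2$ whenever $R(h,\beta^*)\ge\Delta$.
\end{proposition}

Under Assumption~\ref{a2}, $R(h,\beta)=\beta A(h\beta)$ with $A=(c')^{-1}$. Then $R_\beta$ depends only on the product $h\beta$, and \eqref{sep} forces it to be a power of $h\beta$. For instance, $c(a)=e^a-1-a$ satisfies Assumption~\ref{a2} and gives the nonseparable $R(h,\beta)=\beta\log(1+h\beta)$.

\subsection{Equilibria and stability}

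The following facts are from EL. Since $D(h,\cdot)$ is strictly increasing, $K(h,\cdot)$ strictly decreases to the left of $\tilde\beta(h)$ and strictly increases to its right, and $\tilde\beta$ is continuous. The error $D(h,\beta)$ strictly increases in $h$ if $\beta>\beta^*$ and strictly decreases in $h$ if $\beta<\beta^*$. Hence if $\Delta<0$, then $\tilde\beta$ is nonincreasing and exceeds $\beta^*$, and the equilibrium is unique. If $\Delta>0$, then $\tilde\beta$ is nondecreasing and lies below $\beta^*$.

\begin{definition}
An equilibrium $e$ is \emph{stable} if $(\psi(x)-x)(x-e)<0$ for all $x\ne e$ in $B$ near $e$. It is \emph{unstable} if it is interior and $(\psi(x)-x)(x-e)\ge0$ for all $x$ near $e$. The model is \emph{regular} if it has finitely many equilibria, each stable or unstable.
\end{definition}

EL work with regular models, which they show to be generic. Under underestimation, convergence depends on a further property of the technology.

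\begin{condC}
For all $h',h''\in\HH$ and $w\in[0,1]$, the minimizers on $B$ of
$K_w=wK(h',\cdot)+(1-w)K(h'',\cdot)$ form an interval, possibly a single point.
\end{condC}

\subsection{Main results}

\begin{thmA}
Let Assumption~\ref{a1} hold, let $\Delta<0$, and let $\hat\beta$ be the equilibrium.
\begin{enumerate}[(i)]
\item Beliefs converge to $\hat\beta$ with positive probability.
\item If Condition C holds, they converge to $\hat\beta$ almost surely.
\item If Condition C fails, there is an evaluator satisfying Assumption~\ref{a1}(ii) with the following property. For each $\eta>0$ there is a smooth prior under which, with probability at least $1-\eta$, neither $p_n$ nor $h_n$ converges.
\end{enumerate}
\end{thmA}

\begin{thmB}
Let Assumption~\ref{a1} hold and let $\Delta>0$.
\begin{enumerate}[(i)]
\item Almost surely, beliefs converge to an equilibrium.
\item Each unstable equilibrium is the limit with probability zero.
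\item Each stable equilibrium $e$ is the limit with positive probability. Under the priors proportional to $p_0(\beta)\exp(-N(\beta-e)^2)$, this probability tends to one as $N\to\infty$.
\end{enumerate}
\end{thmB}

Condition C holds under \eqref{sep}, because $K$ is then strictly convex in $g_1(\beta)$. By Proposition~\ref{prim}, it also holds under Assumption~\ref{a2} when $\Delta<0$. So separability is unnecessary for EL's primitives.

\begin{corollary}\label{cor}
Under Assumption~\ref{a2}, for every $\Delta\ne0$ and every prior, beliefs converge almost surely to an equilibrium. If the model is regular, the limit is almost surely stable, and every stable equilibrium is the limit with positive probability.
\end{corollary}

On the other hand, separability cannot simply be deleted from their Theorem 4.

\begin{proposition}\label{example}
There are primitives with $r(a,\beta)=\beta a$ that satisfy EL's Assumptions 1--3, have a unique and stable equilibrium, and exhibit the nonconvergence of Part A(iii).
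\end{proposition}

\subsection{Proofs}

We prove Part A(ii) and Part B here. The appendix contains all remaining proofs. The letter $C$ denotes a finite constant that may change from line to line, and $\|\cdot\|$ is the norm of $C^3(B)$.

The ratio of the perceived to the true density of an outcome is
$\Lambda(h,\beta,\epsilon)=\exp\bigl(\sqrt hD(h,\beta)\epsilon-K(h,\beta)\bigr)$.
For a standard normal $\epsilon$,
\begin{equation}\label{ratio}
\E\,\frac{\Lambda(h,\beta',\epsilon)}{\Lambda(h,\beta,\epsilon)}
=\exp\Bigl(-hD(h,\beta)\bigl[D(h,\beta')-D(h,\beta)\bigr]\Bigr).
\end{equation}
Let $\sigma_n$ be the empirical distribution of $h_1,\dots,h_n$. Bayes' rule gives
\[
p_n\propto p_0\exp(\ell_n),\qquad \ell_n=M_n-nK(\sigma_n,\cdot),\qquad M_n=\sum_{i\le n}\sqrt{h_i}\,D(h_i,\cdot)\,\epsilon_i .
\]
The first two lemmas are versions of standard facts (Berk, 1966; Esponda, Pouzo and Yamamoto, 2021).

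\begin{lemma}\label{noise}
Almost surely $\|M_n\|=O(n^{2/3})$. For all $N\ge0$ and $x,\gamma>0$,
\[
\PP\bigl(\|M_n-M_N\|>x+\gamma(n-N)\text{ for some }n\ge N\mid\F_N\bigr)\le C/(\gamma x),
\]
where $C$ does not depend on $p_0$ or $H$. The same statements hold for real martingales whose increments have bounded conditional variances.
\end{lemma}

\begin{lemma}\label{limits}
Almost surely, the following hold.
\begin{enumerate}[(a)]
\item If $(\sigma,p)$ is a limit point of $(\sigma_n,p_n)$, then $p$ is supported on the minimizers of $K(\sigma,\cdot)$.
\item If the limit points of $h_n$ lie in $[h',h'']$, those of $p_n$ are supported on $\tilde\beta([h',h''])$.
\item If $h_n$ or $p_n$ converges, then beliefs converge to an equilibrium.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{sweep}
Let $\Delta<0$. Condition C holds if and only if, for all $h'<h''$ in $\HH$, every $z\in(\tilde\beta(h''),\tilde\beta(h'))$ minimizes $K_w$ for some $w\in[0,1]$.
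\end{lemma}

\paragraph{Proof of Theorem 1, Part A(ii).}
If $\hat\beta=\ol\beta$, then $\tilde\beta(h)=\ol\beta$ for all $h\le h(\ol\beta)$, and Lemma~\ref{limits}(b) gives convergence without using Condition C. So let $\hat\beta$ be interior. Put $\hat h=h(\hat\beta)$ and
\[
g(h)=K_\beta(h,\hat\beta),\qquad f_\beta(h)=K(h,\beta)-K(h,\hat\beta).
\]
Since $\hat\beta>\beta^*$, $g(h)$ has the sign of $h-\hat h$.

\emph{Step 1: multipliers.} Take $h'<\hat h<h''$. By Lemma~\ref{sweep}, $\hat\beta$ minimizes some $K_w$, and the first-order condition is $wg(h')+(1-w)g(h'')=0$. It follows that $f_\beta(h')/g(h')\le f_\beta(h'')/g(h'')$ for every $\beta$. For $\beta>\hat\beta$ set $\lambda_\beta=\inf_{h>\hat h}f_\beta(h)/g(h)$. This is positive, because $f_\beta(h)>0$ for all $h\ge\hat h$. For $\beta<\hat\beta$ set $\lambda_\beta=\sup_{h<\hat h}f_\beta(h)/g(h)$, which is negative for the same reason. In both cases
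\begin{equation}\label{mult}
f_\beta\ge\lambda_\beta\, g\ \text{ on }\HH,\quad\text{with strict inequality at }\hat h .
\end{equation}

\emph{Step 2: $\int g\,d\sigma_n\to0$.} If $\int g\,d\sigma>0$, then \eqref{mult} shows that no $\beta>\hat\beta$ minimizes $K(\sigma,\cdot)$. Every belief $p$ supported on the minimizers then has $g(H(p))\le0$. Fix $\gamma>0$. By Lemma~\ref{limits}(a) and compactness, for all large $n$ the inequality $\int g\,d\sigma_n\ge\gamma$ implies $g(h_{n+1})\le\gamma$. So $\sum_{i\le n}(g(h_i)-\gamma)$ is bounded above. As $\gamma$ is arbitrary, $\limsup\int g\,d\sigma_n\le0$. The lower bound is symmetric.

\emph{Step 3: every limit point of $\sigma_n$ has $\hat h$ in its support.} Let $\chi\ge0$ be continuous with $\chi(\hat h)>0$. For any belief $p$ on $B$, let $p^\epsilon$ be its update after assessment $H(p)$ and shock $\epsilon$. Define the continuous functions
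\[
u(p)=-\E\log\int\frac{\Lambda(H(p),\beta,\epsilon)}{\Lambda(H(p),\hat\beta,\epsilon)}\,dp(\beta),
\qquad v(p)=\E\,\chi(H(p^\epsilon)).
\]
We claim that $v(p)=0$ implies $u(p)>0$. If $v(p)=0$, then $H(p^\epsilon)\ne\hat h$ for all $\epsilon$, so $p\ne\delta_{\hat\beta}$. As $\epsilon\to\pm\infty$, $p^\epsilon$ tends to the point masses at the two ends of the support of $p$. By the intermediate value theorem, this support lies weakly on one side of $\hat\beta$. Suppose it lies in $[\ul\beta,\hat\beta]$; the other case is symmetric. Then $H(p)\le\hat h$, so $D(H(p),\beta)\le D(H(p),\hat\beta)\le0$ on the support. By \eqref{ratio}, the integral inside the logarithm has mean at most one. It is not constant in $\epsilon$, so Jensen's inequality gives $u(p)>0$.

The set of beliefs is compact, so the claim yields $\gamma>0$ and $C$ with $u+Cv\ge\gamma$ everywhere. Given $\F_{n-1}$, the increment $\log p_n(\hat\beta)-\log p_{n-1}(\hat\beta)$ has mean $u(p_{n-1})$, and $\chi(h_{n+1})$ has mean $v(p_{n-1})$. Both have bounded conditional variance. By Lemma~\ref{noise}, almost surely
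\[
\log p_n(\hat\beta)+C\sum_{i\le n}\chi(h_i)\ge\gamma n-o(n).
\]
But $\ell_n$ has Lipschitz constant $O(n)$, so the density $p_n$ is $O(n)$. Hence $\liminf\int\chi\,d\sigma_n>0$. Apply this to a sequence of functions $\chi$ whose supports shrink to $\hat h$.

\emph{Step 4.} Let $\sigma$ be a limit point of $\sigma_n$ and let $\beta\ne\hat\beta$. Steps 1--3 give
\[
K(\sigma,\beta)-K(\sigma,\hat\beta)=\int(f_\beta-\lambda_\beta g)\,d\sigma>0 .
\]
By Lemma~\ref{limits}(a), beliefs converge to $\hat\beta$. \qed

\medskip
Part B needs two more lemmas. The first is the barrier described in the Introduction. Its use of a likelihood ratio as a supermartingale follows Frick, Iijima and Ishii (2023).

\begin{lemma}\label{barrier}
Let $\Delta>0$, let $y$ be interior with $\psi(y)\ne y$, and let $I$ be a compact interval of positive length lying strictly between $y$ and $\psi(y)$. Put $F=[\ul\beta,y]$ if $\psi(y)>y$, and $F=[y,\ol\beta]$ otherwise. Let $Z_n=p_n(F)/p_n(I)$.
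\begin{enumerate}[(a)]
\item For some $\theta>0$ that does not depend on the prior, $\PP(Z_k\to0\mid\F_n)\ge1-Z_n/\theta$ for all $n\ge0$.
\item Almost surely, $p_n(I)\to0$ or $p_n(F)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $\psi(y)>y$; the other case is its mirror image.

(a) Choose $\theta$ so small that $h_\theta=H(\theta\delta_{\ul\beta}+(1-\theta)\delta_y)$ satisfies $\tilde\beta(h_\theta)>\max I$. If $Z_k\le\theta$, then $p_k(F)\le\theta$, so $h_{k+1}\ge h_\theta$. For $h\ge h_\theta$, $\beta'\in F$ and $\beta\in I$, we have $D(h,\beta')<D(h,\beta)<0$. By compactness, \eqref{ratio} is at most some $\lambda<1$ for all such triples. By Jensen's inequality, $Z_{k+1}/Z_k$ is at most the average of $\Lambda(h_{k+1},\beta',\epsilon_{k+1})/\Lambda(h_{k+1},\beta,\epsilon_{k+1})$ under $p_k(\cdot\mid F)\otimes p_k(\cdot\mid I)$. Therefore
\[
\E[Z_{k+1}\mid\F_k]\le\lambda Z_k\quad\text{on }\{Z_k\le\theta\}.
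\]
Let $T$ be the first $k\ge n$ with $Z_k>\theta$. Then $\lambda^{n-k\wedge T}Z_{k\wedge T}$ is a nonnegative supermartingale. Hence $\PP(T<\infty\mid\F_n)\le Z_n/\theta$, and $Z_k\to0$ almost surely on $\{T=\infty\}$.

(b) Since $F$ lies strictly below $I$, we have $Z_{n+1}\le Z_n\exp(C-\epsilon_{n+1}/C)$ when $\epsilon_{n+1}\ge0$. On $\{p_n(I)\ge\gamma\}$ we have $Z_n\le1/\gamma$, so $Z_{n+1}\le\theta/2$ with conditional probability bounded below. By (a), $\PP(Z_k\to0\mid\F_n)$ is bounded below on that event, uniformly in $n$. By L\'evy's zero--one law, $Z_k\to0$ almost surely on the event that $p_n(I)\ge\gamma$ infinitely often. Let $\gamma\downarrow0$.
\end{proof}

The second lemma describes the smallest maximizer $m_n$ of $\ell_n$ when most of the data come from an equilibrium assessment. Let $I_0=\frac14\min hR_\beta^2$ and $I_1=I_0+1+\max|K_{\beta\beta}|$, with extrema taken over $\HH\times B$. Let $Q_n$ be the projection of $-\ell_n''(m_n)$ onto $[I_0n,I_1n]$, and set
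\[
d_n=-\frac{K_\beta(h(m_n),m_n)}{Q_n},\qquad \xi_n=\frac{\sqrt{h_{n+1}}\,R_\beta(h_{n+1},m_n)}{Q_n}.
\]
These are $\F_n$-measurable, with $|d_n|\le C/n$ and $1/(Cn)\le\xi_n\le C/n$. If $m_n$ is interior, $d_n$ has the sign of $\psi(m_n)-m_n$. Almost surely, $\sum\xi_n\epsilon_{n+1}$ converges and $|\epsilon_{n+1}|\le\log n$ for all large $n$.

\begin{lemma}\label{local}
Let $e$ be an interior equilibrium and let $\tau_n=\|\ell_n/n+K(h(e),\cdot)\|$. There are constants $\rho>0$, $C$ and $n_0$ with the following property. If $n\ge n_0$, $\tau_n\le\rho$ and $|\epsilon_{n+1}|\le\log n$, then $m_n$ is interior and
\begin{gather}
\dist(p_n,\delta_{m_n})+|h_{n+1}-h(m_n)|\le Cn^{-1/2},\label{conc}\\
|m_{n+1}-m_n-d_n-\xi_n\epsilon_{n+1}|\le Cn^{-3/2}.\label{rec}
\end{gather}
\end{lemma}

This statement is deterministic, so we may apply it path by path at a random $e$. If $L$ is a Lipschitz constant of $h\mapsto K(h,\cdot)\in C^3(B)$, then
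\begin{equation}\label{tau}
\tau_n\le L\int|h-h(e)|\,d\sigma_n(h)+\|M_n\|/n .
\end{equation}

\paragraph{Proof of Theorem 1, Part B(i).}
Let $\Sigma$ be the closure of the union of the supports of the limit points of $p_n$. Let $\beta_-=\min\Sigma$ and $\beta_+=\max\Sigma$. The limit points of $h_n$ lie in $[h(\beta_-),h(\beta_+)]$, so Lemma~\ref{limits}(b) gives
\begin{equation}\label{ends}
\psi(\beta_-)\le\beta_-,\qquad\beta_+\le\psi(\beta_+).
\end{equation}

\emph{Step 1: every point of $\Sigma$ is an equilibrium.} Almost surely, Lemma~\ref{barrier}(b) holds for all rational $y$ and all $I$ with rational endpoints. Suppose $x\in\Sigma$ and $\psi(x)>x$. Then $x>\beta_-$ by \eqref{ends}. Choose a rational $y\in(\beta_-,x)$ with $\psi(y)>x$, and a rational interval $I\subset(y,\psi(y))$ with $x$ in its interior. Since $x\in\Sigma$, $p_n(I)$ does not tend to zero. Hence $p_n([\ul\beta,y])\to0$, contradicting $\beta_-<y$. The case $\psi(x)<x$ is symmetric.

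It remains to rule out $\beta_-<\beta_+$. Suppose that this inequality holds, and write $e=\beta_+$ and $\hat h=h(e)$. By Step 1, $e$ is an equilibrium in $(\ul\beta,\beta^*)$, so $D(\hat h,e)=0$.

\emph{Step 2: $\delta_{\hat h}$ is a limit point of $\sigma_n$.} By Lemma~\ref{limits}(a) and compactness, $e$ minimizes $K(\sigma,\cdot)$ for some limit point $\sigma$ of $\sigma_n$. The first-order condition is
\[
\int hR_\beta(h,e)D(h,e)\,d\sigma(h)=0 .
\]
Now $\sigma$ is supported on $h\le\hat h$, and $D(h,e)>0$ for $h<\hat h$. So $\sigma=\delta_{\hat h}$.

\emph{Step 3: beliefs cannot leave $e$.} Take $\rho$ from Lemma~\ref{local}. Choose $\beta_-<x<x'<e$ with $\hat h-h(x)<\rho/(4L)$. By Step 2, there are arbitrarily large $n$ with $m_n>x'$ and
\begin{equation}\label{close}
\int|h-\hat h|\,d\sigma_n\le\rho/(2L).
\end{equation}
Suppose that \eqref{close} holds at a large date $k$ and that $m_k\ge x$. By \eqref{tau}, Lemma~\ref{local} applies, and $h_{k+1}\ge h(x)-o(1)$. Also $h_{k+1}\le\hat h+o(1)$, since $e=\max\Sigma$. Hence \eqref{close} holds at $k+1$. Thus \eqref{conc} and \eqref{rec} hold from $n$ until $m_k$ first falls below $x$. It must do so, because otherwise \eqref{conc} would contradict $\beta_-<x$.

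So $m_k$ crosses $[x,x']$ at arbitrarily late dates, in steps that tend to zero, with \eqref{conc} in force. Therefore $[x,x']\subset\Sigma$. By Step 1, $d_k=0$ whenever $m_k\in[x,x']$. Since $\sum\xi_k\epsilon_{k+1}$ and $\sum k^{-3/2}$ converge, \eqref{rec} shows that the distance covered in a late crossing tends to zero. This contradicts $x<x'$. \qed

\paragraph{Proof of Theorem 1, Part B(ii).}
Let $e$ be unstable. Let $s_k=1$ if $m_k\ge e$ and $s_k=-1$ otherwise, and put $T_n=\sum_{k\ge n}\xi_ks_k\epsilon_{k+1}$. On the event that beliefs converge to $e$, we have $\tau_n\to0$ by \eqref{tau}, and so $m_n\to e$. For large $k$, instability gives $s_kd_k\ge0$, and \eqref{rec} gives
\[
|m_{k+1}-e|\ge s_k(m_{k+1}-e)\ge|m_k-e|+\xi_ks_k\epsilon_{k+1}-Ck^{-3/2}.
\]
Summing over $k\ge n$ shows that $T_n\le C'n^{-1/2}$ for all large $n$, where $C'$ is deterministic.

We show that this has probability zero. Given $\F_n$, change measure so that $s_k\epsilon_{k+1}$ has conditional mean $\lambda n^{-1/2}$ for $n\le k<2n$. The density of the new measure has second moment $\exp(\lambda^2)$. Under the new measure, $T_n$ is a martingale sum with second moment at most $C/n$, plus a term of at least $\lambda n^{-1/2}/C$. For a large fixed $\lambda$, the event $\{T_n>C'n^{-1/2}\}$ therefore has new probability at least $1/2$. By the Cauchy--Schwarz inequality,
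\[
\PP(T_n>C'n^{-1/2}\mid\F_n)\ge\tfrac14\exp(-\lambda^2)\quad\text{for all }n.
\]
By L\'evy's zero--one law, the event $\{T_n\le C'n^{-1/2}\text{ for all }n\ge N\}$ is null for each $N$. \qed

\paragraph{Proof of Theorem 1, Part B(iii).}
Choose interior points $y_-<e<y_+$ with $\psi(x)>x$ on $[y_-,e)$ and $\psi(x)<x$ on $(e,y_+]$. If $e=\ul\beta$, omit $y_-$ throughout. Let $I_\pm$, $F_\pm$, $Z^\pm_n$ and $\theta_\pm$ be as in Lemma~\ref{barrier}. Since $\psi$ is nondecreasing, $I_\pm$ lies strictly between $F_\pm$ and $e$.

Consider the history in which each outcome equals the prediction of $e$:
\begin{equation}\label{steer}
X_i=\hat\mu+R(h_i,e),\qquad i\le N.
\end{equation}
Its likelihood is proportional to $\exp\bigl(-\frac12\sum_ih_i[R(h_i,\beta)-R(h_i,e)]^2\bigr)$, so $Z_N^\pm<\theta_\pm/3$ for large $N$. The ratios $Z_N^\pm$ are continuous in $(X_1,\dots,X_N)$, and this vector has a positive density. Hence the two inequalities hold with positive probability. When they do, Lemma~\ref{barrier}(a) shows that both ratios tend to zero with conditional probability at least $1/3$. The limit given by (i) is then an equilibrium in $[y_-,y_+]$, so it is $e$.

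Under the priors in the statement, $Z_0^\pm\to0$ as $N\to\infty$. The last claim follows from Lemma~\ref{barrier}(a) at $n=0$. \qed

\section{Affirmative action}\label{sec_aa}

In EL's model of color-sighted, impartial assessment there are $J$ groups. Group $j$ has population share $\alpha_j>0$, productivity $\beta_j^*\in(\ul\beta,\ol\beta)$, and misspecification $\Delta_j\ne0$. Shocks and priors are independent across groups, and all groups share the technology $R$. The common assessment $H(p_1,\dots,p_J)$ maximizes $\sum_j\alpha_j\int V(h,\beta)\,dp_j-\kappa(h)$.

Define $K_j$ and $\tilde\beta_j$ group by group. An equilibrium is a vector $(\tilde\beta_j(h))_j$ at which the optimal assessment is $h$. The proof of Proposition~\ref{prim} shows that, under Assumption~\ref{a2}, $H$ takes values in $\HH$ and satisfies
\begin{equation}\label{lip}
|H(p)-H(p')|\le L_H\sum_j\dist(p_j,p_j')
\end{equation}
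for a constant $L_H$ that does not depend on the misspecifications.

\begin{thmG}
Let Assumption~\ref{a1}(i) hold, and let $H$ take values in $\HH$ and satisfy \eqref{lip}.
\begin{enumerate}[(i)]
\item If $L_H\max|R_{h\beta}|\sum_j|\Delta_j|<(\min R_\beta)^2$, the equilibrium is unique and beliefs converge to it almost surely.
\item If $R$ is separable, beliefs converge almost surely to an equilibrium, whatever the signs and sizes of the $\Delta_j$.
\item There is an economy satisfying Assumption~\ref{a2}, with misspecifications of both signs, that has the following property. For each $\eta>0$ there are smooth priors under which, with probability at least $1-\eta$, neither beliefs nor assessments converge.
\end{enumerate}
\end{thmG}

EL point to limit cycles as the obstacle to almost-sure convergence. Under separability there are none, because beliefs about all groups are asymptotically functions of one weighted average of past assessments. Without separability, different groups weight the same history differently. Part (iii) uses this to sustain fluctuations even though every KL divergence in the example has a unique minimizer.

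\section{Discussion}

\paragraph{Discrimination.} Consider two identical agents who are assessed separately, one underrated and one overrated. Under Assumption~\ref{a2}, Corollary~\ref{cor} shows that, almost surely, society eventually overestimates the first agent's productivity and underestimates the second's. The first is then assessed more closely and works harder. These predictions of EL therefore do not depend on power costs.

\paragraph{Scope.} We keep EL's Gaussian noise and myopic evaluator. A forward-looking evaluator need not satisfy Assumption~\ref{a1}(ii), and we make no claim about that case. Theorem 2(ii) does not say which equilibrium is reached when there are several.

\section{Related literature}

\paragraph{Convergence of misspecified learning.} Berk--Nash equilibrium is due to Esponda and Pouzo (2016). The model, its equilibrium analysis, and the separable case of Theorem 1 in regular models are due to EL. They also sketch, without proof, a local argument for convergence with positive probability from concentrated priors when separability fails. Parts A(i) and B(iii) establish this for every prior.

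One approach to global convergence iterates bounds such as \eqref{ends} (Heidhues, K\H{o}szegi and Strack, 2018; Frick, Iijima and Ishii, 2023; Esponda and Pouzo, 2025). It succeeds when the bounds collapse to a point, and we use it for Theorem 2(i). In the one-agent model it requires a unique equilibrium when $\Delta>0$, and the absence of two-cycles of $\psi$ when $\Delta<0$. Esponda and Pouzo (2025) obtain only interval bounds in the remaining cases of their effort model.

A second approach uses stochastic approximation. Heidhues, K\H{o}szegi and Strack (2021) rely on a one-dimensional summary of the posterior. Esponda, Pouzo and Yamamoto (2021), with finitely many actions, and Murooka and Yamamoto (2023a) obtain convergence under identification conditions that give each distribution of actions a unique best fit. Part B has no such hypothesis. Part A(ii) is closer to those results. It replaces identification by Condition C, which involves only two actions at a time, allows ties, and is necessary. Part B(ii) follows the idea of Pemantle (1990) that noise drives a process away from unstable points; Murooka and Yamamoto (2023b) give a version for Gaussian noise.

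\paragraph{Nonconvergence.} Examples of perpetual fluctuation appear in Nyarko (1991), Fudenberg, Romanyuk and Strack (2017), and Esponda, Pouzo and Yamamoto (2021). Those examples have finitely many actions. In Proposition~\ref{example} the action varies smoothly with the belief, and the unique equilibrium is itself reached with positive probability.

\appendix
\section{Proofs}

\subsection{Sufficient conditions for Assumption \ref{a1}}

\paragraph{Proof of Proposition~\ref{prim}.}
Write $t=h\beta$. Effort is $A(t)$, and the bounds on $c'''$ are equivalent to
\begin{equation}\label{elast}
-1\le tA''(t)/A'(t)\le0 .
\end{equation}
So $A'$ and $A/t$ are nonincreasing, and $tA'$ is nondecreasing. We have $R_\beta=A+tA'>0$, and $R_h=\beta\,tA'(t)/h$ strictly increases in $\beta$. This gives Assumption~\ref{a1}(i).

Next, $V_h=(\lambda_1-\lambda_2h)\beta^2A'(h\beta)$. For $h\ge\lambda_1/\lambda_2$ this is nonpositive. For smaller $h$ it is positive, nonincreasing in $h$, and strictly increasing in $\beta$. Hence $H(p)$ is the unique root of $\int V_h\,dp=\kappa'(h)$. It is monotone in $p$ and lies in $[h(\ul\beta),h(\ol\beta)]\subset(0,1)$, and $h(\cdot)$ is strictly increasing. On this interval $\kappa''$ is bounded below and $V_{h\beta}$ is bounded, so $H$ is Lipschitz. With several groups, replace $p$ by $\sum_j\alpha_jp_j$.

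Finally, let $s=\beta^2$ and $m=R(h,\beta^*)-\Delta\ge0$. Then $K=\frac h2(R^2-2mR+m^2)$, and
\[
\partial_sR=\tfrac h2\bigl(A(t)/t+A'(t)\bigr),\qquad\partial_s(R^2)=A(t)\bigl(A(t)+tA'(t)\bigr).
\]
The first is nonincreasing in $s$ and the second is strictly increasing. \qed

\subsection{Omitted proofs}

\paragraph{Proof of Lemma~\ref{noise}.}
$M_n$ is a martingale in the Hilbert space $W^{4,2}(B)$, which embeds in $C^3(B)$. Its increments have bounded conditional second moments. By Doob's inequality,
\[
\PP\Bigl(\max_{k\le 2^{i+1}}\|M_{N+k}-M_N\|>t\Bigm|\F_N\Bigr)\le C2^i/t^2 .
\]
Taking $t=2^{2i/3}$ and using Borel--Cantelli gives the first claim. Taking $t=x+\gamma2^i$ and summing over $i\ge0$ gives the second. The real case is identical. \qed

\paragraph{Proof of Lemma~\ref{limits}.}
Along the relevant subsequence, $\ell_n/n\to-K(\sigma,\cdot)$ uniformly. Since $p_0$ is positive, every closed set that contains no minimizer has exponentially small posterior mass. This proves (a). In (b), each limit $\sigma$ is supported on $[h',h'']$. So $K(\sigma,\cdot)$ strictly decreases to the left of the interval $\tilde\beta([h',h''])$ and strictly increases to its right, and (a) applies. Part (c) follows from (b) and the continuity of $H$. \qed

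\paragraph{Proof of Lemma~\ref{sweep}.}
Under Condition C, the correspondence $w\mapsto\arg\min K_w$ is upper hemicontinuous and interval-valued. Its image is therefore an interval, and it contains $\tilde\beta(h'')$ and $\tilde\beta(h')$.

Conversely, suppose that $x<z<y$, where $x$ and $y$ minimize $K_{w_0}$ and $z$ does not. Label the two assessments so that $h'<h''$. All three points lie in $[\tilde\beta(h''),\tilde\beta(h')]$, where $K(h',\cdot)-K(h'',\cdot)$ is strictly decreasing. Hence $K_w(y)<K_w(z)$ for $w\ge w_0$, and $K_w(x)<K_w(z)$ for $w\le w_0$. So $z$ minimizes no $K_w$. \qed

\paragraph{Proof of Lemma~\ref{local}.}
The function $K(h(e),\cdot)$ has a unique minimum at $e$, where its second derivative is at least $4I_0$. Choose an interior interval $U$ around $e$ on which that derivative is at least $2I_0$. Since $\|\ell_{n+1}-\ell_n\|\le C\log n$, we have $\tau_{n+1}\le2\rho$ for large $n$. If $\rho$ is small, the following hold for $k=n,n+1$: the point $m_k$ lies in $U$; $-\ell_k''\in[I_0k,I_1k]$ on $U$; and $\ell_k\le\ell_k(m_k)-k/C$ outside $U$. Therefore
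\[
n(\beta-m_n)^2/C\le\ell_n(m_n)-\ell_n(\beta)\le Cn(\beta-m_n)^2\quad\text{on }B .
\]
Since $p_0$ is bounded above and below and $H$ is Lipschitz, this gives \eqref{conc}.

Because $\ell_n'(m_n)=\ell'_{n+1}(m_{n+1})=0$, there is a $z$ between $m_n$ and $m_{n+1}$ with
\[
-\ell_{n+1}''(z)(m_{n+1}-m_n)=\ell'_{n+1}(m_n)=-K_\beta(h_{n+1},m_n)+Q_n\xi_n\epsilon_{n+1}.
\]
The right side is $O(\log n)$, so $|m_{n+1}-m_n|\le C(\log n)/n$. As $|\ell_n'''|\le Cn$, it follows that $-\ell''_{n+1}(z)=Q_n+O(\log n)$. Dividing by $Q_n$ instead of $-\ell''_{n+1}(z)$ thus causes an error $O(n^{-2}\log^2n)$. By \eqref{conc}, replacing $K_\beta(h_{n+1},m_n)$ by $K_\beta(h(m_n),m_n)$ causes a further error $O(n^{-3/2})$. This gives \eqref{rec}. \qed

\paragraph{Proof of Theorem 1, Part A(i).}
The case $\hat\beta=\ol\beta$ was covered in the main text. Otherwise apply Lemma~\ref{local} with $e=\hat\beta$. Fix $\eta>0$ such that $|h(x)-h(e)|\le\rho/(6L)$ whenever $|x-e|\le4\eta$.

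Along the history \eqref{steer} we have $m_N=e$ and $h_N\to h(e)$, and the shocks $\epsilon_i=\sqrt{h_i}D(h_i,e)$ tend to zero. Hence $\tau_N\to0$ along that history. By continuity, for each large $N$ the event $\{\tau_N<\rho/3,\ |m_N-e|<\eta\}$ has positive probability. Condition on it. By Lemma~\ref{noise} and Kolmogorov's inequality, if $N$ is large, then with probability at least $1/2$,
\[
\|M_n-M_N\|\le\rho n/3,\qquad|\epsilon_{n+1}|\le\log n,\qquad\Bigl|\sum_{k=N}^n\xi_k\epsilon_{k+1}\Bigr|\le\eta\qquad\text{for all }n\ge N .
\]

We claim that $\tau_n\le\rho$ and $|m_n-e|\le4\eta$ for all $n\ge N$ on this event. Suppose this holds up to $n$. By \eqref{conc}, $|h_{k+1}-h(e)|\le\rho/(3L)$ for $N\le k\le n$, so
\[
(n+1)\tau_{n+1}\le N\tau_N+\|M_{n+1}-M_N\|+L\sum_{k=N}^n|h_{k+1}-h(e)|\le(n+1)\rho .
\]
Sum \eqref{rec} from the last $k\in[N,n]$ with $m_k\le e$, or from $N$ if there is none. All drifts after the first are negative, so $m_{n+1}-e\le3\eta+CN^{-1/2}\le4\eta$. The lower bound is symmetric, and the claim follows.

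The same summation, started at $n$, gives $\sup_{k\ge n}|m_k-e|\le|m_n-e|+o(1)$. So $|m_n-e|$ converges. Since the steps of $m_n$ vanish, $m_n$ converges, and by \eqref{conc} so does $p_n$. By Lemma~\ref{limits}(c), beliefs converge to $\hat\beta$. \qed

\paragraph{Proof of Theorem 1, Part A(iii).}
By Lemma~\ref{sweep}, there are $h'<h''$ and $z\in(\tilde\beta(h''),\tilde\beta(h'))$ such that $z$ minimizes no $K_w$. By compactness there are $\gamma,\nu>0$ such that $K_w\ge\min_BK_w+3\gamma$ on $U'=[z-2\nu,z+2\nu]\subset B$ for all $w$. Let $U=[z-\nu,z+\nu]$.

\emph{The evaluator.} Take $V(h,\beta)=h\beta^2$, so that $H(p)=(\kappa')^{-1}(\int\beta^2dp)$. Given a small $\varepsilon>0$, choose a smooth $\kappa$ with $\kappa''>0$, $\kappa'(0)=0$ and $\kappa'(1-)=\infty$ such that $(\kappa')^{-1}$ maps $[\ul\beta^2,z^2-\varepsilon]$ into $[h',h'+\varepsilon]$ and $[z^2+\varepsilon,\ol\beta^2]$ into $[h''-\varepsilon,h'']$. Assumption~\ref{a1}(ii) holds. For small $\varepsilon$ we have $\psi(z-\nu)>z>\psi(z+\nu)$, so the equilibrium is in the interior of $U$. By Lemma~\ref{limits}(c), it suffices to make $p_n(U)\to0$ with probability at least $1-\eta$.

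\emph{Intermediate assessments are rare.} Call $h$ intermediate if $h'+\varepsilon<h<h''-\varepsilon$. For $n\ge1$, let $E_n$ be the event that $p_n(U)\le1/2$ and $h_{n+1}$ is intermediate. Given $\F_{n-1}$, regard $\phi=\int\beta^2dp_n$ as a function of $\epsilon_n$. Then
\[
\phi'=\sqrt{h_n}\operatorname{Cov}_{p_n}\bigl(\beta^2,R(h_n,\beta)\bigr)\ge\operatorname{Var}_{p_n}(\beta^2)/C\ge0 .
\]
On $E_n$ we have $|\phi-z^2|<\varepsilon$, while $|\beta^2-z^2|\ge\nu z$ with $p_n$-probability at least $1/2$. If $\varepsilon<\nu z/2$, the variance is then at least $(\nu z)^2/8$. Since $\phi$ is monotone, the values of $\epsilon_n$ that produce $E_n$ have Lebesgue measure $O(\varepsilon)$. Thus $\PP(E_n\mid\F_{n-1})\le C_1\varepsilon$, where $C_1$ depends on neither $\varepsilon$ nor the prior. Hence $\sum_{i\le n}\mathbf 1_{E_i}\le C_1\varepsilon n+M_n'$ for a martingale $M'$ with increments bounded by one. Fix $\varepsilon$ with $2L(1+C_1)\varepsilon\le\gamma/2$.

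\emph{The posterior avoids $U$.} Take a smooth positive prior with $p_0(U)\le\theta$ and density at least $1/(2|B|)$ outside $U'$. Let $N_n$ count the intermediate assessments up to $n$. Rounding each assessment to $h'$ or $h''$ gives a weight $w$ with $\|nK(\sigma_n,\cdot)-nK_w\|\le L(\varepsilon n+N_n)$. The set $\{K_w\le\min K_w+\gamma\}$ misses $U'$, and its length is bounded below uniformly in $w$. Comparing $U$ with this set gives
\[
p_n(U)\le C\theta\exp\bigl(-2\gamma n+2L(\varepsilon n+N_n)+2\|M_n\|\bigr).
\]
By Lemma~\ref{noise}, there is an $x$, independent of the prior, such that with probability at least $1-\eta$ we have $2\|M_n\|+2L|M_n'|\le x+\gamma n/2$ for all $n$. On this event, suppose $p_i(U)\le1/2$ for all $i<n$. Then $N_n\le1+\sum_{i\le n}\mathbf 1_{E_i}$, and so $p_n(U)\le C\theta\exp(2L+x-\gamma n)$. For small $\theta$ this is at most $1/2$. By induction the bound holds for all $n$, and $p_n(U)\to0$. \qed

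\paragraph{Proof of Proposition~\ref{example}.}
Let $B=[\frac12,3]$, $\beta^*=1$, $\Delta=-1$, $h'=\frac14$, $h''=\frac12$, and $R(h,\beta)=\beta A(h\beta)$. First take $A(t)=t+(t-\frac12)^+$. Then $D(h',2)=-\frac14$ and $D(h'',2)=\frac32$. At $\beta=2$, the function $K(h',\cdot)$ has left derivative $-\frac1{16}$ and right derivative $-\frac3{32}$, while $K(h'',\cdot)$ has derivative $\frac{21}8$. So $K_w$ has a concave kink at $2$ if $w>0$, and a nonzero slope there if $w=0$. By compactness, $\min_w[K_w(2)-\min_BK_w]>0$.

This gap and the signs of $D(h',2)$ and $D(h'',2)$ survive small uniform changes in $A$. Replace $A$ by a nearby smooth convex function with $A(0)=0$ and $1\le A'\le2$. Condition C fails by Lemma~\ref{sweep}. Set $c'=A^{-1}$ and $v_{\mathrm E}(a,\beta)=\beta c'(a)$. Effort is then $A(h\beta)$ and $V(h,\beta)=h\beta^2$, so we may take $\kappa$ from the preceding proof.

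The cost $c$ is strictly convex. The function $v_{\mathrm E}$ is increasing, concave in $a$, and has strictly increasing differences. The derivative $R_h=\beta^2A'(h\beta)$ and the assessment $h(\beta)=(\kappa')^{-1}(\beta^2)$ strictly increase in $\beta$. Finally, $\psi$ is nonincreasing, so its unique fixed point is a strict crossing and is stable. Thus EL's Assumptions 1--3 hold. \qed

\subsection{Proof of Theorem 2}

The proofs of Lemmas~\ref{noise} and \ref{limits} apply to each group, since they use only that $h_n\in\HH$ is predictable and that $H$ is continuous.

\paragraph{Part (i).}
Where $\tilde\beta_j$ is interior, $|\tilde\beta_j-\beta_j^*|\le|\Delta_j|/\min R_\beta$ and
\[
\tilde\beta_j'(h)=\frac{R_h(h,\beta_j^*)-R_h(h,\tilde\beta_j(h))}{R_\beta(h,\tilde\beta_j(h))}.
\]
So $\tilde\beta_j$ is Lipschitz with constant $|\Delta_j|\max|R_{h\beta}|/(\min R_\beta)^2$. By hypothesis, $L_H$ times the sum of these constants is some $\lambda<1$. The map from $h$ to the optimal assessment at $(\tilde\beta_j(h))_j$ is therefore a contraction, and the equilibrium is unique. Let $h'=\liminf h_n$ and $h''=\limsup h_n$. All limit points of $p_{j,n}$ are supported on $\tilde\beta_j([h',h''])$. By \eqref{lip}, $h''-h'\le\lambda(h''-h')$. So $h_n$ converges, and Lemma~\ref{limits}(c) applies.

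\paragraph{Part (ii).}
We may take $g_1',g_2>0$. Put $S_n=\sum_{i\le n}h_ig_2(h_i)^2$ and $z_n=\sum_{i\le n}h_ig_2(h_i)/S_n$. Completing the square gives
\[
nK_j(\sigma_n,\beta)=\tfrac12S_n\bigl[g_1(\beta)-g_1(\beta_j^*)+\Delta_jz_n\bigr]^2+\text{a term free of }\beta .
\]
The minimizer on $B$ is a continuous function $b_j(z_n)$ of the same scalar $z_n$ for every group. By Lemma~\ref{noise},
\[
\ell_{j,n}(\beta)-\ell_{j,n}(b_j(z_n))\le-n\bigl(\beta-b_j(z_n)\bigr)^2/C+O(n^{2/3}).
\]
Since $\ell_{j,n}$ has Lipschitz constant $O(n)$, it follows that $\dist(p_{j,n},\delta_{b_j(z_n)})=O(n^{-1/6})$. Let $h^\circ(z)$ be the optimal assessment at $(b_j(z))_j$, and let $F(z)=1/g_2(h^\circ(z))-z$. Then
\[
z_{n+1}-z_n=\frac{h_{n+1}g_2(h_{n+1})^2}{S_{n+1}}\Bigl(\frac1{g_2(h_{n+1})}-z_n\Bigr)=\omega_n\bigl(F(z_n)+O(n^{-1/6})\bigr),
\]
with $0<\omega_n\le C/n$. The sequence $z_n$ is bounded. Suppose that it does not converge. It then crosses each point strictly between its lower and upper limits infinitely often in both directions, in steps that tend to zero. Since $F$ is continuous, $F=0$ at all such points. The steps taken there are then $O(n^{-7/6})$, which is summable and rules out repeated crossings. So $z_n$ converges. Beliefs converge too, and Lemma~\ref{limits}(c) applies.

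\paragraph{Part (iii).}
We first construct a planar recursion that cannot converge, and then an economy that follows it.

\emph{Step 1: the recursion.} Choose smooth odd functions $w$, $\Gamma$ and $\Theta$ on $\mathbb R$ such that:
\begin{itemize}
\item $w=0$ on $[0,\frac12]$, $0\le w\le300$ on $[0,\infty)$, and $w(1)=300$;
\item $\Gamma>0$ on $(0,\infty)$, $0\le\Gamma'\le200$ on $[0,\frac14]$, $\Gamma=16$ on $[\frac18,\frac14]$, and $\Gamma>300$ on $[\frac12,\infty)$;
\item $0<\Theta'\le1$, $|\Theta|<2$, and $\Theta(u)=u$ for $|u|\le\frac32$.
\end{itemize}
Let $Y(x)=x+w(x)$. For a state $z=(\bar x,y)$, write $u=y-\Gamma(\bar x)$. Consider sequences with $x_n\in[-2,2]$, $z_0=(1,Y(1))$, and
\begin{equation}\label{planar}
z_{n+1}=z_n+\omega_n\bigl[(x_{n+1},Y(x_{n+1}))-z_n\bigr],\qquad|x_{n+1}-\Theta(u_n)|\le\eta_0,
\end{equation}
where $0<\omega_n\le\eta_0$ and $\sum\omega_n=\infty$. We claim that $x_n$ cannot converge if $\eta_0$ is small.

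Let $G=\max\{|u|,\,4|\bar x|,\,\frac25|12\bar x-u|\}$. Near $\{G=1\}$ we have $\Theta(u)=u$, and the vector field $(u,Y(u))-z$ reads
\[
\dot{\bar x}=u-\bar x,\qquad\dot u=w(u)-\Gamma(\bar x)-\Gamma'(\bar x)(u-\bar x).
\]
It points strictly outward on each face of $\{G=1\}$. By symmetry, three checks suffice.
\begin{itemize}
\item If $u=1$, then $|\bar x|\le\frac14$, so $\dot u\ge300-16-250>0$.
\item If $\bar x=\frac14$, then $u\ge\frac12$, so $\dot{\bar x}>0$.
\item If $12\bar x-u=\frac52$, then $\bar x\in[\frac18,\frac14]$ and $u\in[-1,\frac12]$, so $12\dot{\bar x}-\dot u\ge-15+16>0$.
\end{itemize}
The states stay in a compact set. So for small $\eta_0$, a step of \eqref{planar} increases $G$ whenever $G$ is near one. Since $G(z_0)\ge4$, we get $G(z_n)>1$ for all $n$.

If $x_n\to x$, then $z_n\to(x,Y(x))$ and $|x-\Theta(x+w(x)-\Gamma(x))|\le\eta_0$. Since $\Gamma>w$ on $(0,\infty)$, the left side vanishes only at $x=0$. For small $\eta_0$ the limit of $z_n$ is therefore near the origin, where $G<1$. This contradiction proves the claim. Fix such an $\eta_0$.

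\emph{Step 2: the technology.} Let $B=[1,20]$ and $v_{\mathrm E}=r=\beta a$, so that $V_h=\beta^2A'(h\beta)$. For a small $\varepsilon>0$, parameterize $\HH$ by
\[
1/h=q=2-\varepsilon x,\qquad x\in[-2,2].
\]
Given a distribution $\sigma$ on $\HH$, let $\pi$ be the probability measure proportional to $h^3\sigma$. Put $\bar x=\int x\,d\pi$, $y=\int Y\,d\pi$, and $u(\sigma)=y-\Gamma(\bar x)$.

Fix a smooth increasing $A_0$ that equals $t$ on $[0,3]$, is affine with slope in $(0,1)$ on $[8,\infty)$, and satisfies $-\frac12\le tA_0''/A_0'\le0$. Fix $C_0\ge\max_{[-3,3]}|Y''|$ and a smooth cutoff $\zeta$ with values in $[0,1]$, equal to one on $[-2,2]$ and supported in $(-3,3)$. Define $A$ by $A(0)=0$, $A'(0)=1$, and $A''=A_0''$, except that
\[
A''(4/q)=\theta\,\zeta(x)\,q^3\bigl(Y''(x)-2C_0\bigr)/64\qquad\text{for }|x|\le3 .
\]
Here $\theta>0$ is fixed so that this lies in $[-\frac18,0]$. The change affects an interval of length $O(\varepsilon)$ around $t=2$. For small $\varepsilon$, $A$ satisfies \eqref{elast}, so $c'=A^{-1}$ meets Assumption~\ref{a2}. Moreover $A(t)=t$ for $t\le\frac32$, and $A(t)=a_0+a_1t$ for $t\ge8$, where $a_0$ and $a_1$ have positive limits as $\varepsilon\to0$.

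\emph{Step 3: the groups.} Every group below has $R(h,\beta^*)>\Delta$ on $\HH$. By the convexity in Proposition~\ref{prim}, its divergence $K(\sigma,\cdot)$ has a unique minimizer $b(\sigma)$, which we can find locally. Where $A(h\beta)=h\beta$, we have $K=\frac12h^3\bigl(\beta^2-q[R(h,\beta^*)-\Delta]\bigr)^2$. So a minimizer in that range satisfies
\[
b^2=\max\Bigl\{1,\int q\,[R(h,\beta^*)-\Delta]\,d\pi\Bigr\}.
\]
This gives three kinds of group, all with $b\le\frac52$.
\begin{enumerate}[(a)]
\item With $\beta^*=2$ and $\Delta=\pm\frac12$, $b^2$ is a constant plus $\pm\varepsilon\bar x/2$.
\item With $\beta^*=2$ and $\Delta=3/(2-\varepsilon\nu)$, where $\nu\in[-2,2]$, we get $b^2=1+\Delta\varepsilon(\bar x-\nu)^+$.
\item With $\beta^*=4$ and $\Delta=6$, the function $qR(h,4)=4qA(4/q)$ has second derivative $\theta\varepsilon^2(Y''-2C_0)$ in $x$. So $b^2$ equals $\theta\varepsilon^2\bigl(y-C_0\int x^2d\pi\bigr)$ plus an affine function of $\bar x$.
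\end{enumerate}

Now take $\beta^*\in[18,20)$ and $\Delta=-\varepsilon^3$. Here $R_\beta(h,\beta^*)=2a_1\beta^*h(1+\varrho q)$, where $\varrho=a_0/(2a_1\beta^*)$. Ignore the constraint $\beta\le20$ for the moment. The first-order condition gives $b-\beta^*=\varepsilon^3\int hR_\beta\,d\sigma/\int hR_\beta^2\,d\sigma+O(\varepsilon^6)$, with $R_\beta$ evaluated at $\beta^*$. Hence, uniformly in $\sigma$,
\begin{align*}
\frac{a_1}{\varepsilon^3}\bigl(b^2-\beta^{*2}\bigr)&=\frac{\int q(1+\varrho q)\,d\pi}{\int(1+\varrho q)^2d\pi}+O(\varepsilon^3)\\
&=k_0-k_1\varepsilon\bar x+k_2\varepsilon^2\Bigl(\int x^2d\pi-2\bar x^2\Bigr)+O(\varepsilon^3),
\end{align*}
where $k_0=2/(1+2\varrho)$, $k_1=(1+2\varrho)^{-2}$ and $k_2=\varrho(1+2\varrho)^{-3}$ are bounded away from zero. This gives two more kinds of group.
\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item With $\beta^*=18$, a positive multiple of $b^2$ equals $\int x^2d\pi-2\bar x^2+O(\varepsilon)$ plus an affine function of $\bar x$.
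\item Let $\beta^{*2}=400-\varepsilon^3(k_0-k_1\varepsilon\nu)/a_1$, with $k_0$ and $k_1$ evaluated at $\beta^*=20$. Imposing $\beta\le20$ gives $b^2=400-(k_1\varepsilon^4/a_1)\bigl[(\bar x-\nu)^++O(\varepsilon)\bigr]$.
\end{enumerate}

A positive combination of (c) and (d) equals $y-2C_0\bar x^2+O(\varepsilon)$ plus an affine function of $\bar x$. Groups of kind (a) cancel the slope of that affine function exactly. Next, fix a piecewise linear function within $\eta_0/4$ of $2C_0\bar x^2-\Gamma(\bar x)$ on $[-2,2]$. Up to a constant and an error $O(\varepsilon)$, it is a positive combination of finitely many groups of kinds (a), (b) and (e).

For every group, $V_h(h,b(\sigma))$ equals $b^2$ or $a_1b^2$ and does not depend on $h\in\HH$. Fix $\varepsilon$ small and normalize the weights to sum to one. We obtain shares $\alpha_j>0$ and constants $t_0$ and $t_1>0$ with
\begin{equation}\label{agg}
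\Bigl|\frac{\sum_j\alpha_jV_h(h,b_j(\sigma))-t_0}{t_1}-u(\sigma)\Bigr|\le\frac{\eta_0}2\qquad\text{for all }\sigma\text{ and all }h\in\HH .
\end{equation}

The values of $V_h$ on $\HH\times B$ form a compact interval of positive numbers. Choose $\kappa$ as in Assumption~\ref{a2} such that, for $t$ in this interval, $(\kappa')^{-1}(t)$ is the assessment with $x=\Theta((t-t_0)/t_1)$. At any beliefs, the optimal assessment then lies in $\HH$ and satisfies
\begin{equation}\label{foc}
x=\Theta\Bigl(\frac{\sum_j\alpha_j\int V_h(h,\beta)\,dp_j-t_0}{t_1}\Bigr).
\end{equation}

\emph{Step 4: the priors.} Let $h_0$ be the assessment with $x=1$, and take $p_{j,0}\propto\exp(-NK_j(h_0,\cdot))$. Put $\sigma_n'=(N\delta_{h_0}+n\sigma_n)/(N+n)$. Then
\[
p_{j,n}\propto\exp\bigl(M_{j,n}-(N+n)K_j(\sigma_n',\cdot)\bigr).
\]
By Lemma~\ref{noise}, with probability at least $1-C/(\gamma^2N)$ we have $\|M_{j,n}\|\le\gamma(N+n)$ for all $j$ and $n$. The minimizers $b_j(\sigma)$ are unique and the set of distributions $\sigma$ is compact. So by taking $\gamma$ small and then $N$ large, we can make $\dist(p_{j,n},\delta_{b_j(\sigma_n')})$ as small as we wish on this event, uniformly in $j$ and $n$. By \eqref{agg} and \eqref{foc}, $|x_{n+1}-\Theta(u(\sigma_n'))|\le\eta_0$ for all $n$.

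The pair $(\bar x,y)$ computed from $\sigma'_n$ therefore satisfies \eqref{planar}, with
\[
\omega_n=h_{n+1}^3\Big/\Bigl(Nh_0^3+\sum_{i=1}^{n+1}h_i^3\Bigr).
\]
For large $N$, Step 1 shows that, with probability at least $1-\eta$, $h_n$ does not converge. Since $H$ is continuous, beliefs do not converge either. \qed

\begin{thebibliography}{99}

\bibitem{Berk} Berk, R. H. (1966). Limiting behavior of posterior distributions when the model is incorrect. \emph{Annals of Mathematical Statistics} 37, 51--58.

\bibitem{EL} Echenique, F. and A. Li (2025). Implicit incentive provision with misspecified learning. arXiv:2512.01129.

\bibitem{EP16} Esponda, I. and D. Pouzo (2016). Berk--Nash equilibrium: A framework for modeling agents with misspecified models. \emph{Econometrica} 84, 1093--1130.

\bibitem{EP25} Esponda, I. and D. Pouzo (2025). Berk--Nash rationalizability. arXiv:2505.20708.

\bibitem{EPY} Esponda, I., D. Pouzo and Y. Yamamoto (2021). Asymptotic behavior of Bayesian learners with misspecified models. \emph{Journal of Economic Theory} 195.

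\bibitem{FII} Frick, M., R. Iijima and Y. Ishii (2023). Belief convergence under misspecified learning: A martingale approach. \emph{Review of Economic Studies} 90, 781--814.

\bibitem{FRS} Fudenberg, D., G. Romanyuk and P. Strack (2017). Active learning with a misspecified prior. \emph{Theoretical Economics} 12, 1155--1189.

\bibitem{HKS18} Heidhues, P., B. K\H{o}szegi and P. Strack (2018). Unrealistic expectations and misguided learning. \emph{Econometrica} 86, 1159--1214.

\bibitem{HKS21} Heidhues, P., B. K\H{o}szegi and P. Strack (2021). Convergence in models of misspecified learning. \emph{Theoretical Economics} 16, 73--99.

\bibitem{MYa} Murooka, T. and Y. Yamamoto (2023a). Convergence and steady-state analysis under higher-order misspecification. Working paper.

\bibitem{MYb} Murooka, T. and Y. Yamamoto (2023b). Higher-order misspecification and equilibrium stability. OSIPP Discussion Paper DP-2023-E-002.

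\bibitem{Ny} Nyarko, Y. (1991). Learning in mis-specified models and the possibility of cycles. \emph{Journal of Economic Theory} 55, 416--427.

\bibitem{Pe} Pemantle, R. (1990). Nonconvergence to unstable points in urn models and stochastic approximations. \emph{Annals of Probability} 18, 698--712.

\end{thebibliography}
\end{document}
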